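\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Constant Bound on the Number of Boxes\\ with a Common Net}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{common net} of several polyhedra is one polygon that folds to
each of them without gaps or overlap. Common nets are known for up to
five incongruent boxes, and it has been an open problem whether they
exist for arbitrarily many. We prove that they do not: there is an
absolute constant $K$ such that no polygon folds to more than $K$ boxes
of positive volume. The polygon need not be a polyomino, and the creases
may run in any direction. More generally, every polygon has at most
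$2^{O(n\log n)}$ foldings to convex polyhedra with $n$ vertices of which
at most one has total angle $\pi$. The bound is independent of the
polygon. It is tight up to the logarithm in the exponent, and it fails
if two vertices of angle $\pi$ are allowed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many different boxes can be folded from one polygon? A \emph{box} is
the surface of a rectangular cuboid with three positive side lengths,
and a \emph{net} of it is a polygon obtained by cutting this surface
along a tree and flattening it. The cuts may cross the faces. Demaine et
al.~\cite{DSS26} list as a major open problem whether, for every $k$,
some polygon is a net of $k$ pairwise incongruent boxes. The main result
of this paper is that the answer is no: the number of boxes is always
less than $10^{166}$ (Corollary~\ref{cor:boxes}).

Work on the problem has concentrated on examples. Biedl et
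al.~\cite{BCD99} found the first polyominoes that fold to two boxes, and
Mitani and Uehara~\cite{MU08} found infinitely many. Shirakawa and
Uehara~\cite{SU13} reached three boxes, and the area needed for three
has since been reduced to $106$~\cite{DDJ26}. The current record is five
boxes~\cite{DSS26}.

There was reason to expect no limit. If boxes of volume zero are
admitted, then a long strip can be wound into as many of them as one
likes~\cite{ADD11}, and the four-box nets of~\cite{DSS26} come from
notching such a strip. The general counts of foldings
in~\cite{DDLO02} grow with the number of corners of the polygon. To our
knowledge, no bound independent of the polygon was known, even for
polyominoes folded along grid lines. We obtain such a bound for all
convex polyhedra with a given number of vertices, apart from an
exception that cannot be avoided (Theorem~\ref{thm:main}).

Our approach loosely resembles the epsilon-unfolding of Damian, Flatland and
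O'Rourke~\cite{DFO07}. Their nets consist of spirals, which wind around
boxes, and turnarounds, where the path reverses and retraces itself.
These parts are nested like parentheses, and the construction recurses
on the nesting. We instead
analyze a given net. We show that a large family of foldings can differ
only by sliding along spirals, and then that the turnarounds stop the
sliding, from the innermost parentheses outward. No theorem
of~\cite{DFO07} is needed for this. Two ingredients are borrowed.
The description of foldings by trees, and the ``rolling belts'' that
cause the exception, are from~\cite{DDLO02,DO07}. The fact that two
nearby mirror matches force periodicity is standard in combinatorics on
words, and has been applied to the boundaries of tiles
in~\cite{Win15,LW15}. The main new step is a way to locate the short
pieces of a folding without paying for the number of length scales at
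which they might occur.

\subsection{Definitions}
\label{sec:defs}

Let $P$ be a simple polygon of perimeter $L$. We use only that $P$ is a
flat disk with interior angles in $(0,2\pi)$. The results therefore also
hold for nets that touch or overlap themselves, under the usual
convention that the net is cut in the same way for every
polyhedron~\cite{DDJ26}. Parametrize $\partial P$ by arc length modulo
$L$, and let $\tau(t)$ be $\pi$ minus the interior angle at $t$. The
function $\tau:\R\to\R$ has period $L$ and vanishes outside a discrete
set. We say that $p>0$ is a \emph{period on} an interval $J$ if
$\tau(t)=\tau(t+p)$ whenever $t$ and $t+p$ both lie in $J$.

A \emph{convex polyhedron} $Q$ is the surface of a convex polytope in
$\R^3$, or a doubly covered convex polygon. Its \emph{vertices} are the
points of total angle less than $2\pi$. We say that $P$ \emph{folds to}
$Q$ if it is obtained by cutting $Q$ along a tree $T$ that consists of
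finitely many geodesic segments and contains all vertices. The resulting
identification of points of $\partial P$ is a \emph{gluing}. The boundary
$\partial P$ walks around $T$, once along each side of each edge. A
point of degree $j$ in $T$ is glued from $j$ points of $\partial P$,
whose angles add up to its total angle; see, e.g.,
\cite[Lemma~3.4]{DK26}. Alexandrov's theorem~\cite{Ale05} states that a
polyhedral metric on the sphere with all total angles at most $2\pi$ is
realized by a convex polyhedron, unique up to congruence. So a gluing
determines $Q$, and it suffices to count gluings.

The \emph{nodes} of $T$ are the vertices of $Q$ and the points of degree
other than two. They divide $T$ into paths, which we call \emph{seams}.
A leaf of $T$ has a single angle of $P$ around it, so it is a vertex. If
$Q$ has $n$ vertices, then $T$ has at most $n$ nodes of degree one or
two, and hence at most $n-2$ other nodes. The number $m$ of seams thus
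satisfies
\begin{equation}
\label{eq:m}
m\le 2n-3 .
\end{equation}
A seam may bend any number of times, so~(\ref{eq:m}) does not limit the
number of corners of $P$.

\subsection{Turnarounds vs.\ Fold Points}
\label{sec:turn}

At a leaf of $T$ the boundary reverses and retraces its path. The leaf
is a \emph{fold point} if its total angle is $\pi$, and a
\emph{turnaround} otherwise. A turnaround lies at a corner of $P$,
whereas a fold point may slide along a side. For example, let $P$ be an
equilateral triangle, and let $x\in\partial P$ be neither a corner nor
the midpoint of a side. Gluing $x+t$ to $x-t$ for all $t$ gives a convex
polyhedron with five vertices, two of them fold points. Varying $x$
gives infinitely many gluings. This is the perimeter-halving
construction of~\cite{DDLO02}.

Call a gluing \emph{proper} if it has at most one fold point. Every
vertex of a box has angle $3\pi/2$, so every gluing to a box is proper.
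From now on all gluings are proper.

For each gluing fix a leaf of $T$ as the \emph{root}, choosing the fold
point if there is one. The seam incident to it is the \emph{root seam}.
Let $t_0\in[0,L)$ be the position of the root. The boundary visits nodes
at the \emph{breakpoints}
\[
t_0<t_1<\dots<t_{2m}=t_0+L ,
\]
all of which lie in $[0,2L]$. The open intervals between consecutive
breakpoints are the \emph{arcs}. A seam $e$ is formed from a first arc
$(a,b)$ and a second arc $(c,d)$, where $a<b\le c<d$. Its \emph{length}
is $\ell_e=b-a=d-c$. Its \emph{offset} is $s_e=a+d=b+c$, and it glues
$t$ to $s_e-t$. Writing an opening parenthesis for each first arc and a
closing one for each second arc gives a balanced string, the
\emph{pattern} of the gluing. The pattern and the breakpoints determine
the gluing.

The \emph{inner end} of $e$ is the pair of coordinates
$\langle b,c\rangle$, and its \emph{outer end} is $\langle a,d\rangle$.
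All ends are called \emph{hard}, except the outer end of the root seam.
The following lemma says that a seam cannot be continued past a hard
end.

\begin{lemma}
\label{lem:ends}
If $t$ lies in an arc of $e$, then $\tau(t)+\tau(s_e-t)=0$. If
$\langle x,y\rangle$ is a hard end of $e$, then $\tau(x)+\tau(y)\ne0$.
\end{lemma}
\begin{proof}
An interior point of a seam has total angle $2\pi$ and is glued from two
boundary points. This gives the first claim. Now let
$\langle x,y\rangle$ be a hard end at a node $v$. If $v$ is a leaf, then
it is a turnaround, so $x=y$ and $\tau(x)\ne0$. Otherwise $x$ and $y$
are distinct points of $\partial P$. Either $v$ is a vertex, or a third
boundary point contributes a positive angle at $v$. By convexity, in
both cases the angles at $x$ and $y$ add up to less than $2\pi$, so
$\tau(x)+\tau(y)>0$.
\end{proof}

\subsection{Overview}

A \emph{family} is a finite set of gluings of $P$ with one pattern. The
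pattern identifies the seams, arcs and breakpoints of different members.
A seam is \emph{anchored} in a family if, at each of its hard ends, one
of the two coordinates is constant over the family. A seam that is
anchored in a family is anchored in every subfamily.

Section~\ref{sec:anchored} shows that an anchored seam can move only by
sliding along periodic parts of the boundary, and that a family with all
seams anchored has only one member. Section~\ref{sec:all} shows that any
family can be split into $O(m^6)$ subfamilies, each with one more
anchored seam. After $m$ rounds of splitting only single gluings remain.
We count them in Section~\ref{sec:worst}.

\section{Anchored Seams}
\label{sec:anchored}

The reason that a polygon has few foldings is already visible when the
seams are anchored, so we treat this case first. For two members $G$ and
$G'$ of a family, $\Delta$ denotes the change in a quantity from $G$
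to~$G'$.

\subsection{Single Seam Spiral}

Let $e$ be anchored. At a hard end of $e$, one coordinate changes by $0$
and the other by $\Delta s_e$. At the outer end
$\langle t_0,t_0+L\rangle$ of the root seam, both change by
$\Delta s_e/2$. Thus
\begin{equation}
\label{eq:move}
\text{each endpoint of an arc of $e$ changes by $0$, $\Delta s_e/2$, or
$\Delta s_e$.}
\end{equation}
In particular, the offset of an anchored seam determines its arcs. When
the offset changes, one arc slides along the other, as the two sides of
a spiral strip do when it is rewound around a box of a different girth.
This is possible only if both arcs are periodic.

\begin{lemma}
\label{lem:spiral}
Let $e$ be anchored in a family containing $G$ and $G'$. If
$\Delta s_e\ne0$, then $|\Delta s_e|$ is a period on each arc of $e$, in
both $G$ and $G'$.
\end{lemma}
\begin{proof}
By symmetry assume that the offsets in $G$ and $G'$ are $s$ and
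$s+\delta$, with $\delta>0$. Let $I=(x,y)$ be an arc of $e$ in $G$, and
let $I'=(x',y')$ be the corresponding arc in $G'$. If $t\in I$ and
$t+\delta\in I'$, then Lemma~\ref{lem:ends} gives
\[
\tau(t)=-\tau(s-t)=\tau(t+\delta).
\]
By~(\ref{eq:move}), $x\le x'\le x+\delta$ and $y\le y'\le y+\delta$. So
if $t$ and $t+\delta$ both lie in $I$, then $t+\delta\in I'$, and if
both lie in $I'$, then $t\in I$. In either case the equation applies.
\end{proof}

\subsection{Recursive Structure}

Let $A$ be a set of seams that are anchored in a family $\F$, and call
the seams outside $A$ \emph{loose}. For $G\in\F$, let $\lambda(G)$ be the
greatest length of a loose seam of $G$, or $0$ if there is none. The
next lemma says that the anchored seams can slide only as far as the
loose seams let them.

\begin{lemma}
\label{lem:nest}
Let $G,G'\in\F$ satisfy $\lambda(G),\lambda(G')\le\lambda$. Then
(i)~$|\Delta s_e|\le2m\lambda$ for every $e\in A$, and
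(ii)~$|\Delta t_i|\le4m\lambda$ for every $i$.
\end{lemma}
\begin{proof}
For a seam $e$ with arcs $(a,b)$ and $(c,d)$, put $u_e=c-b$ and
$v_e=d-a$. The \emph{children} of $e$ are the seams nested immediately
inside it. Then
\[
v_e=u_e+2\ell_e,\qquad u_e=\sum_{f\text{ child of }e}v_f .
\]
Let $k_e$ be the number of loose seams nested strictly inside $e$. We
prove by induction, from the inside out, that
\begin{equation}
\label{eq:u}
|\Delta u_e|\le2k_e\lambda .
\end{equation}
In the base case $e$ ends at a turnaround, and $u_e=0$ in both gluings.

Assume that~(\ref{eq:u}) holds for each child $f$ of $e$. If $f$ is
loose, then $|\Delta\ell_f|\le\lambda$, so
$|\Delta v_f|\le2(k_f+1)\lambda$. If $f\in A$, then both of its ends are
hard, because it is not the root seam. At each end one coordinate is
constant, so the sum and the difference of the two coordinates change by
the same absolute amount. Hence
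\[
|\Delta v_f|=|\Delta s_f|=|\Delta u_f|\le2k_f\lambda .
\]
Summing over the children proves~(\ref{eq:u}).

Every inner end is hard, so $|\Delta s_e|=|\Delta u_e|$ for all $e\in A$.
This proves (i). By~(\ref{eq:move}), the endpoints of the arcs of seams
in $A$ change by at most $2m\lambda$. If $A$ is nonempty, every other
breakpoint is joined to such an endpoint by at most $2m$ arcs of loose
seams. Each of these changes length by at most $\lambda$, which proves
(ii). If $A$ is empty, then $L\le2m\lambda$, and (ii) holds because all
breakpoints lie in $[0,2L]$.
\end{proof}

Taking $\lambda=0$, we see that \emph{a family in which every seam is
anchored has at most one member}.

\section{Anchoring All Seams}
\label{sec:all}

We now reduce the general case to the anchored one. To \emph{anchor} a
seam at \emph{cost} $N$ is to partition a family into at most $N$
subfamilies, in each of which that seam is anchored.

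\subsection{Seams of Known Position}

A seam is cheap to anchor if its position is known to within a small
multiple of its length.

\begin{lemma}
\label{lem:window}
Let $w>0$, and let $i$ and $j$ be positive integers. Suppose that,
throughout a family, the seam $f$ has length at least $4w$, a specified
endpoint of one of its arcs stays in an interval of length $iw$, and its
offset stays in an interval of length $jw$. Then $f$ can be anchored at
cost $5ij$.
\end{lemma}
\begin{proof}
After subdividing the two intervals, it is enough to achieve cost $5$
when $i=j=1$. Let $I$ denote the arc with the specified endpoint. There
is now an open interval $W$ of length $3w$ that is contained in $I$ for
every member of the family.

Call $t$ a \emph{mismatch} for the offset $s$ if
$g_s(t)=\tau(t)+\tau(s-t)$ is nonzero. By Lemma~\ref{lem:ends}, $I$
contains no mismatch, and an endpoint of $I$ at a hard end is a
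mismatch. Such an endpoint is therefore the mismatch nearest to $W$ on
its side, and is determined by $s$. So $f$ is anchored in any subfamily
with constant offset.

We may thus assume that two offsets $s_1$ and $s_1+p$ occur, where
$0<p\le w$. If $t,t+p\in W$, then $\tau(t)=-\tau(s_1-t)=\tau(t+p)$. So
$p$ is a period on $W$, and hence also on $W'=s_1-W$. Let
$R=(\alpha,\beta)\supseteq W$ and $R'=(\alpha',\beta')\supseteq W'$ be
maximal open intervals on which $p$ is a period. For an offset $s$ that
occurs in the family, put
\[
U=R\cap(s-R')=\bigl(\max(\alpha,s-\beta'),\ \min(\beta,s-\alpha')\bigr).
\]
The function $g_s$ has period $p$ on $U$. It vanishes on $W\cap(s-W')$,
a subinterval of $U$ of length at least $2w>p$. Therefore $U$ contains
no mismatch.

Both $R$ and $R'$ are bounded. Otherwise $p$ would be a period on a
half-line, and so on all of $\R$, since $\tau$ has period $L$. Then
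$U=\R$, although the inner end of $f$ supplies a mismatch. Because $R$
is maximal and $\tau$ vanishes outside a discrete set,
\[
\tau(\alpha)\ne\tau(\alpha+p),\qquad \tau(\beta)\ne\tau(\beta-p),
\]
and the same holds for $R'$.

Let $x$ be the left endpoint of $U$, and suppose that
$s\ne\alpha+\beta'$. Then either $x=\alpha$ and $s-x\in R'$, or $x\in R$
and $s-x=\beta'$. So exactly one of the equations
\[
\tau(x)=\tau(x+p),\qquad \tau(s-x)=\tau(s-x-p)
\]
fails. Hence $g_s(x)\ne g_s(x+p)=0$, and $x$ is a mismatch. Likewise the
right endpoint of $U$ is a mismatch if $s\ne\beta+\alpha'$.

Partition the family by comparing $s$ with the two numbers
$\alpha+\beta'$ and $\beta+\alpha'$. There are at most five classes. If
$s$ equals one of these numbers, the offset is constant on the class. In
any other class both endpoints of $U$ are mismatches. Since $I$ meets
$U$, an endpoint of $I$ at a hard end equals the corresponding endpoint
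of $U$. For the left endpoint $x$, either $x=\alpha$ throughout the
class, or $s-x=\beta'$ throughout the class. The right endpoint behaves
in the same way. Thus $f$ is anchored in each class.
\end{proof}

\subsection{Comparing with a Reference Gluing}
\label{sec:reference}

Lemma~\ref{lem:nest} locates the longest loose seam to within a multiple
of its length. We cannot yet apply Lemma~\ref{lem:window}, because this
length might range over arbitrarily many scales. We get around this by
showing that the seam lies in parts of the boundary whose periods come
from a short list.

Let $\F$ be a nonempty family with a set $A$ of anchored seams and at
least one loose seam. Fix $G_0\in\F$ with $\lambda(G_0)$ as small as
possible. Let $Z$ consist of $0$, $2L$, and all points of $[0,2L]$ that
are congruent modulo $L$ to a breakpoint of $G_0$. Then
$|Z|\le4m+2\le6m$. The components of $[0,2L]\setminus Z$ are the
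\emph{pieces}. Modulo $L$, each piece lies in an arc of one seam of
$G_0$, and we say that it \emph{belongs} to that seam. Define numbers
$p_e$ as follows.
\begin{itemize}
\item If $e$ is loose, $p_e$ is its length in $G_0$.
\item If $e\in A$ and its offset is not constant on $\F$, then $p_e$ is
the least nonzero value of $|s_e(G)-s_e(G_0)|$ over $G\in\F$.
\end{itemize}
For the other seams $p_e$ is undefined. Whenever $p_e$ is defined, it is
a period on every piece belonging to $e$. This is vacuous in the first
case, and is Lemma~\ref{lem:spiral} in the second.

\begin{lemma}
\label{lem:pieces}
Let $G\in\F$. If an arc of a loose seam of $G$ meets a piece belonging
to $e$, then $p_e$ is defined and $p_e\le2m\lambda(G)$.
\end{lemma}
\begin{proof}
If $e$ is loose, then $p_e\le\lambda(G_0)\le\lambda(G)$. Let $e\in A$.
If $e$ had the same offset in $G$ and $G_0$, it would have the same
arcs, by~(\ref{eq:move}). This is impossible, since the arcs of
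different seams of $G$ are disjoint modulo $L$. So the two offsets
differ, and by Lemma~\ref{lem:nest}(i) they differ by at most
$2m\lambda(G)$.
\end{proof}

\subsection{Anchoring One More Seam}

\begin{lemma}
\label{lem:step}
The family $\F$ can be partitioned into at most $(8m)^6$ subfamilies, in
each of which some seam outside $A$ is anchored.
\end{lemma}
\begin{proof}
For each $G\in\F$ choose a longest loose seam $f$, of length
$\lambda=\lambda(G)$. Let $p$ be the largest $p_e$ among the seams $e$
with a piece that meets an arc of $f$. First partition $\F$ according to
the pair $(f,p)$, which takes at most $m^2$ values. Fix one class. The
gluing $G_0$, the set $Z$ and the numbers $p_e$ remain those defined for
$\F$. By Lemma~\ref{lem:pieces}, $\lambda\ge p/(2m)$ throughout the
class.

Call a point \emph{near} if its distance to $Z$ is at most $4p$, and
\emph{far} otherwise. We divide the class into three parts and anchor
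$f$ in each.

\medskip\noindent
\emph{Part 1: $\lambda\le8p$.}
Since $16m\le2^{4m}$, the range $[p/(2m),8p]$ is covered by $4m$
intervals of the form $[\mu,2\mu]$. Consider the gluings with $\lambda$
in one of them, and put $w=\mu/4$. By Lemma~\ref{lem:nest}(ii), each
breakpoint is within $8m\mu$ of its position in $G_0$. So each endpoint
of an arc of $f$ stays in an interval of length $64mw$, and the offset
stays in an interval of length $128mw$. By Lemma~\ref{lem:window}, this
part costs at most
\[
4m\cdot5\cdot64m\cdot128m=163840\,m^3 .
\]

\noindent
\emph{Part 2: $\lambda>8p$, and both coordinates of some hard end of $f$
are near.}
Record such an end, and for each of its coordinates a point of $Z$
within distance $4p$. There are at most $2(6m)^2$ records. Put $w=2p$.
For a fixed record, each of the two coordinates stays in an interval of
length $4w$, and their sum, the offset, stays in an interval of length
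$8w$. By Lemma~\ref{lem:window}, this part costs at most
\[
72m^2\cdot5\cdot4\cdot8=11520\,m^2 .
\]

\noindent
\emph{Part 3: $\lambda>8p$, and every hard end of $f$ has a far
coordinate.}
Consider a hard end, and name its coordinates $x$ and $y$ so that $y$ is
far. We show that there are few possibilities for $x$. Suppose that $x$
is the left endpoint of its arc, so that $y$ is the right endpoint of
the other arc. The opposite case is the mirror image.

The interval $[y-4p,y]$ lies in one piece, and this piece meets an arc
of $f$. So it has a period $q\le p$, which is one of the numbers $p_e$.
The seam glues $(x,x+4p)$ to $(y-4p,y)$. Lemma~\ref{lem:ends} therefore
gives
\begin{equation}
\label{eq:inside}
\tau(t)=\tau(t+q)\qquad\text{for }x<t<x+3p ,
\end{equation}
and, because the end is hard,
\begin{equation}
\label{eq:break}
\tau(x+q)=-\tau(y-q)=-\tau(y)\ne\tau(x).
\end{equation}
We claim that $[x,x+2p]$ contains a point $z\in Z$. If not, it lies in a
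piece that meets an arc of $f$, and so has a period $r\le p$. Using this
period, then~(\ref{eq:inside}), and then this period again, we get
\[
\tau(x)=\tau(x+r)=\tau(x+r+q)=\tau(x+q),
\]
contrary to~(\ref{eq:break}).

By~(\ref{eq:inside}) and~(\ref{eq:break}), $x$ is the largest $t\le z$
with $\tau(t)\ne\tau(t+q)$. So $x$ is determined by $z$ and $q$. For each
hard end, record which of its two coordinates is $x$ (this also tells
which mirror case applies), together with $z$ and $q$. Among gluings
with the same records, $f$ is anchored. This part costs at most
\[
(2\cdot6m\cdot m)^2=144\,m^4 .
\]

In total there are at most
$m^2(163840\,m^3+11520\,m^2+144\,m^4)\le(8m)^6$ subfamilies.
\end{proof}

\subsection{Splitting Algorithm}

The procedure below summarizes the argument. It is first called with
$A=\emptyset$, and in every call the seams of $A$ are anchored in $\F$.

\begin{center}
\begin{minipage}{\linewidth}
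\hrule\smallskip
\noindent SPLIT($\F,A$)
\smallskip\hrule
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If $A$ contains all $m$ seams, output $\F$ and return.
\item Choose the reference gluing $G_0$, and find the pieces and their
periods (Section~\ref{sec:reference}).
\item Partition $\F$ as in Lemma~\ref{lem:step}.
\item For each nonempty subfamily $\F'$, with newly anchored seam $f$,
call SPLIT($\F',A\cup\{f\}$).
\end{enumerate}
\hrule
\end{minipage}
\end{center}

\section{Worst Case}
\label{sec:worst}

The recursion in SPLIT has depth $m$, and each call makes at most
$(8m)^6$ further calls. The families that it outputs partition $\F$, and
by Lemma~\ref{lem:nest} each has one member. So every family with $m$
seams has at most $(8m)^{6m}$ members. Since this holds for every finite
set of gluings with a given pattern, it bounds the number of all gluings
with that pattern.

A pattern consists of the root pair of parentheses and $2m-2$ further
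symbols, so there are at most $4^{m-1}$ patterns with $m$ seams. Put
$M=2n-3$. By~(\ref{eq:m}), the number of proper gluings to polyhedra
with at most $n$ vertices is at most
\begin{equation}
\label{eq:count}
\sum_{m=1}^{M}4^{m-1}(8m)^{6m}\ \le\ 4^M(8M)^{6M}\ \le\ (11M)^{6M}
\ \le\ (22n)^{12n}.
\end{equation}

We now show that exponential growth in $n$ is necessary. The example is
the star polygon of~\cite{DDLO02}, modified slightly to remove its fold
points. Let $r\ge1$ and $k=2r+2$. Take a symmetric star with $2k$ equal
sides, and number its corners modulo $2k$. The even corners are tips of
a small angle $\theta$, and the odd corners are reflex, of angle
$2\pi-2\pi/k-\theta$. Push the midpoints of the sides $(0,1)$ and
$(k,k+1)$ slightly outward, perpendicular to those sides, to make two
new corners $x$ and $y$.

Each of the chains $1,2,\dots,k$ and $0,-1,\dots,1-k$ has $r$ reflex
corners in its interior. Choose equally many of these from the two
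chains, and glue together the two sides at each chosen corner. Then zip
the remaining boundary from $x$ to $y$. Each unchosen reflex corner
meets a group of at most $r+1$ tips. If $\theta$ and the two pushes are
small enough, the resulting sphere has $k$ vertices with angles in
$(\pi,2\pi)$ and two vertices $x,y$ with angles less than $\pi$. It is a
convex polyhedron by Alexandrov's theorem, and there is no fold point.
The chosen corners are exactly the reflex corners that become leaves, so
different choices give different gluings. This yields
$\sum_j\binom{r}{j}^2=\binom{2r}{r}$ proper gluings with $2r+4$
vertices. We have proved the following.

\begin{theorem}
\label{thm:main}
Every polygon has at most $(22n)^{12n}$ gluings with at most one fold
point to convex polyhedra with at most $n$ vertices. For some polygons
the number of such gluings is at least $2^{n-O(\log n)}$. If two fold
points are allowed, the number can be infinite, already for $n=5$.
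\end{theorem}

For boxes $n=8$ and $M=13$, and~(\ref{eq:count}) gives the bound
$4^{13}\cdot104^{78}<10^{166}$.

\begin{corollary}
\label{cor:boxes}
Every polygon, and in particular every polyomino, is a net of fewer than
$10^{166}$ pairwise incongruent boxes.
\end{corollary}

\section{Conclusion}

We have shown that the number of boxes with a common net is bounded by
an absolute constant. There is therefore a largest number $K$ of boxes
that share a net, and $5\le K<10^{166}$, where the lower bound is
from~\cite{DSS26}. We have not tried to optimize the upper bound, and it
does not decide whether six boxes are possible. The proof uses only that
a box is convex and has eight vertices, none of angle $\pi$. It ignores
the right angles and the equal opposite faces, and a much smaller bound
will probably have to use them.

For general $n$, a logarithmic factor separates the exponents in
Theorem~\ref{thm:main}. It would disappear if a seam could be anchored at
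constant cost on average.

Finally, the argument depends on convexity through
Lemma~\ref{lem:ends}. At a vertex of angle greater than $2\pi$, a seam
may stop although its two arcs still match. We do not know whether a
similar bound holds for nonconvex orthogonal polyhedra of genus zero
with a fixed number of vertices.

\end{document}
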